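\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Electrostatic skeletons of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electrostatic skeleton of a polygon is a positive measure that has the same exterior potential as the equilibrium measure, and whose support has no interior and does not separate the plane. Saff asked whether every convex polygon has a skeleton, and Eremenko conjectured that it has exactly one. This was known for triangles, for regular polygons and, by recent work of Huang, for quadrilaterals with an axis of symmetry. We prove the conjecture for all convex polygons. The skeleton of an $N$-gon lives on a tree made of at most $2N-3$ analytic arcs with the S-property. The proof resembles the max-min energy scheme used by Rakhmanov and by Kuijlaars and Silva to construct S-curves. The main new ingredient is an inequality between two reflections of the Green function.
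\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of replacing a body by a thinner one with the same exterior field goes back to Newton's theorem on the attraction of a ball. For homogeneous bodies the thinnest replacements are known as \emph{mother bodies}, and Gustafsson \cite{G} showed that a convex polyhedron has exactly one.

The electrostatic version of the problem was raised by E.~B.~Saff. He asked whether the equilibrium potential of a convex polygon agrees, outside the polygon, with the potential of a positive measure on a tree inside it. Such a measure is called an \emph{electrostatic skeleton}, see Definition \ref{def:skeleton}. The model is the ellipse, whose exterior potential is generated by the arcsine distribution on the focal segment. The question is related to the growth of polynomial lemniscates \cite{LT}. A.~Eremenko conjectured that every convex polygon has a unique skeleton; see \cite{LR,H} for the history.

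Lundberg and Ramachandran \cite{LR} treated triangles, and more generally simplices, by reflecting the Green function in the sides and taking the envelope of the reflections. Regular polygons can be handled in the same way. For a general convex polygon the envelope still yields a positive measure with the correct potential, but its support is not known to be free of loops. Very recently Huang \cite{H} constructed skeletons for convex kites and isosceles trapezoids. He also proved existence under an additional hypothesis, the \emph{condition of strict descent}. To our knowledge these are the strongest results so far.

In this paper we prove existence and uniqueness for every convex polygon. Our approach has a parallel in the theory of S-curves. Building on \cite{R,MR}, Kuijlaars and Silva \cite{KS} obtained S-curves in polynomial external fields by maximizing a minimal energy over a class of sets, and then deforming the maximizer. Our problem has, in place of an external field, a constraint on the exterior potential. For a polygon $K$ with equilibrium measure $\omega$ we consider
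$$
\max_{F}\ \min_{\substack{\nu\geq 0,\ \supp\nu\subset F\\ U^\nu=U^\omega \text{ in } \C\setminus K}}\ \iint\log\frac1{|x-y|}\,d\nu(x)\,d\nu(y),
$$
where $F$ runs through a class of compact subsets of $K$ described in Section \ref{sec:admissible}. We show that a set with interior points can always be deformed so as to increase its energy. A maximizer therefore carries a skeleton.

The same question can be asked for convex polytopes in higher dimensions. Our basic inequality, Proposition \ref{prop:key}, holds there with the same proof. The remaining arguments are planar, and we do not settle that case.

\section{Background and statement of the main result}

Throughout, $K\subset\C$ is a closed convex polygon with interior $K^\circ\neq\emptyset$. Its closed sides are $L_1,\dots,L_N$, in counterclockwise order, and $L_j^\circ$ is $L_j$ without its endpoints. We write $n_j$ for the inner unit normal of $L_j$, $\sigma_j$ for the reflection in the line through $L_j$, and $\ell_j$ for the signed distance to this line, positive in $K^\circ$. The $n_j$ are pairwise different. A dot denotes the scalar product in $\R^2=\C$.

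\subsection{Notions from potential theory}

For a compactly supported measure $\nu$ we put
$$
U^\nu(z)=\int\log\frac1{|z-x|}\,d\nu(x),\qquad I(\nu)=\int U^\nu\,d\nu .
$$
Let $\omega$ be the equilibrium measure of $K$ and $\kappa=I(\omega)$. The support of $\omega$ is $\partial K$. The Green function
\begin{equation}\label{eq:green}
g(z)=\kappa+\int\log|z-\zeta|\,d\omega(\zeta)
\end{equation}
is continuous in $\C$, zero on $K$, and positive and harmonic outside $K$. We use four classical facts.

\begin{itemize}
\item[(P1)] If $\nu,\nu'$ are compactly supported probability measures of finite energy, then $I(\nu-\nu')\geq0$, with equality only for $\nu=\nu'$ \cite[Lemma I.1.8]{ST}.
\item[(P2)] A connected set $E$ with more than one point is non-thin at every point of $\overline E$ \cite[Theorem 3.8.3]{Ra}. Hence, if a superharmonic function on $\C$ agrees on $E$ with a function that is continuous on $\overline E$, then the two agree on $\overline E$. Likewise, two superharmonic functions that agree on $E$ agree on $\overline E$.
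\item[(P3)] A continuous function that is superharmonic outside a finite set is superharmonic \cite[Theorem 3.6.1]{Ra}.
\item[(P4)] For $t>0$ the set $\{g<t\}$ is convex and is bounded by an analytic Jordan curve.
\end{itemize}
To see (P4), let $\Psi$ be the conformal map from $\{|w|>1\}$ onto $\C\setminus K$ that fixes $\infty$. The Schwarz--Christoffel formula reads $\Psi'(w)=c\prod_j(1-w_j/w)^{\beta_j}$, with $|w_j|=1$, $\beta_j>0$ and $\sum\beta_j=2$. Thus
$$
\re\left(1+\frac{w\Psi''(w)}{\Psi'(w)}\right)=\sum_j\frac{\beta_j}2\re\frac{w+w_j}{w-w_j}>0,
$$
so the level curves of $g$ have positive curvature.

\subsection{Electrostatic skeletons}

\begin{definition}\label{def:skeleton}
An \emph{electrostatic skeleton} of $K$ is a positive measure $\mu$ on $K$ such that $U^\mu=U^\omega$ in $\C\setminus K$, and $\supp\mu$ has empty interior and connected complement.
\end{definition}

No regularity of the support is assumed. We will describe the skeleton through the \emph{reflected Green functions}
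$$
g_j=g\circ\sigma_j,\qquad j=1,\dots,N.
$$
The function $g_j$ is positive and harmonic in the half-plane $\{\ell_j>0\}$, and its zero set in $K$ is $L_j$. By the Schwarz reflection principle, $g_j$ is the harmonic continuation of $-g$ across $L_j^\circ$ into $K$.

\subsection{The class of admissible sets}\label{sec:admissible}

For a compact set $F\subset K$, let $\mathcal M(F)$ be the set of positive measures $\nu$ on $F$ with $U^\nu=U^\omega$ in $\C\setminus K$. These are probability measures. We put
$$
\mathcal E(F)=\inf_{\nu\in\mathcal M(F)}I(\nu).
$$

\begin{definition}\label{def:admissible}
A compact set $F\subset K$ is \emph{admissible} if
\begin{itemize}
\item[i)] $\C\setminus F$ is connected, and
\item[ii)] there is $\nu\in\mathcal M(F)$ with $U^\nu=\sup_\C U^\nu$ at all interior points of $F$.
\end{itemize}
The class of admissible sets is denoted by $\mathcal F$.
\end{definition}

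Condition ii) says that the solid part of $F$ behaves as a conductor. The polygon $K$ is admissible, with $\nu=\omega$, and so is the support of any skeleton.

\subsection{The main theorem}

The \emph{max-min energy problem} for $K$ is to find $F_0\in\mathcal F$ with
\begin{equation}\label{eq:maxmin}
\mathcal E(F_0)=\max_{F\in\mathcal F}\ \min_{\nu\in\mathcal M(F)}I(\nu).
\end{equation}

\begin{thm}\label{thm:main}
Every convex polygon $K$ has exactly one electrostatic skeleton $\mu$.

The problem \eqref{eq:maxmin} has a solution. Every solution has empty interior, and its minimizing measure is $\mu$.

If $K$ has $N$ sides, then $\Gamma=\supp\mu$ is a tree with at most $2N-3$ edges. Its leaves are the vertices of $K$, and its other points lie in $K^\circ$. It divides $K^\circ$ into domains $C_1,\dots,C_N$, where $C_j$ borders $L_j$ and $U^\mu=\kappa+g_j$ in $C_j$. An open edge that separates $C_j$ from $C_k$ is an analytic arc, on which
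\begin{equation}\label{eq:density}
d\mu=\frac1{2\pi}\,|\nabla g_j-\nabla g_k|\,|dz| .
\end{equation}
\end{thm}

The tree $\Gamma$ is an S-curve in an external field that changes from edge to edge. Near the edge between $C_j$ and $C_k$ put $\varphi=-(g_j+g_k)$. The proof shows that $U^\mu=\kappa+\min(g_j,g_k)$ there, so that
$$
U^\mu+\tfrac12\varphi=\kappa-\tfrac12|g_j-g_k| .
$$
This function equals $\kappa$ on the edge, and its two normal derivatives agree. These are the Euler--Lagrange equality and the S-property of \cite{KS}. With $\partial=\partial/\partial z$ we also have
$$
\left(\int\frac{d\mu(x)}{x-z}+\partial\varphi(z)\right)^2=R(z),\qquad R=(\partial g_j-\partial g_k)^2,
$$
on both sides of the edge, and the edge is a horizontal arc of the quadratic differential $-R(z)\,dz^2$.

\subsection{Earlier ideas and overview of the rest of the paper}

The existence proof resembles those of \cite{R,KS} in outline. One maximizes a minimal energy over sets that are not assumed regular, and one derives the desired property from the fact that no deformation improves the maximizer. Two steps are carried out differently. The maximizer comes from a comparison principle instead of a semicontinuity theorem. Also, the two-sided variations $z\mapsto z+th(z)$ do not preserve the exterior potential, so we use a one-sided deformation that pushes the boundary of the solid part inwards.

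The functions $g_j$ were used in \cite{LR}. The idea of building a skeleton by letting their level curves descend, under a non-tangency hypothesis, is due to Huang \cite{H}. We do not rely on the results of either paper.

In Section \ref{sec:reflected} we prove the inequality that makes such a hypothesis unnecessary. In Section \ref{sec:depth} we describe the potentials of admissible sets, and we show that each of their level curves is determined by its level and by the sides that contribute to it. This is the source of uniqueness. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Reflected Green functions}\label{sec:reflected}

\subsection{An inequality for two reflections}

Put
$$
a_j(z,\zeta)=|\sigma_jz-\zeta|^2=|z-\zeta|^2+4\ell_j(z)\ell_j(\zeta).
$$
By \eqref{eq:green}, with gradients taken in $z$,
\begin{equation}\label{eq:gj}
g_j(z)=\kappa+\frac12\int\log a_j(z,\zeta)\,d\omega(\zeta),\qquad
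\nabla a_j=2(z-\zeta)+4\ell_j(\zeta)n_j .
\end{equation}
Since $n_j\cdot\nabla a_j=2\ell_j(z)+2\ell_j(\zeta)$, we have
\begin{equation}\label{eq:acute}
n_j\cdot\nabla g_j>0\qquad\text{in }\{\ell_j>0\}.
\end{equation}
In particular $g_j$ has no critical points there.

For $j\neq k$ the set $W_{jk}=\{\ell_j>0,\ \ell_k>0\}$ is a wedge or a strip containing $K^\circ$. On it we define the vector field
$$
X_{jk}=\nabla\log\frac{\ell_j}{\ell_k}=\frac{n_j}{\ell_j}-\frac{n_k}{\ell_k}.
$$
It has no zeros, because $n_j\neq n_k$.

\begin{prop}\label{prop:key}
For $j\neq k$ we have
\begin{equation}\label{eq:key}
X_{jk}\cdot\nabla g_j>\frac{g_k-g_j}{2\ell_k^2}\qquad\text{in }W_{jk}.
\end{equation}
\end{prop}

\begin{proof}
Fix $z\in W_{jk}$ and $\zeta\in K$. Write $x=\ell_j(z)$, $y=\ell_k(z)$, $\xi=\ell_j(\zeta)$, $\eta=\ell_k(\zeta)$, $c=n_j\cdot n_k$ and $X=X_{jk}(z)$. From \eqref{eq:gj},
$$
X\cdot\nabla a_j=2\left(\frac{x-\xi}x-\frac{y-\eta}y\right)+4\xi\left(\frac1x-\frac cy\right)
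=\frac{2\xi}x+\frac{2\eta}y-\frac{4c\xi}y .
$$
Since $a_k-a_j=4(y\eta-x\xi)$ and $|X|^2=x^{-2}-2c(xy)^{-1}+y^{-2}$, this is the identity
$$
X\cdot\nabla a_j=\frac{a_k-a_j}{2y^2}+2x\xi\,|X|^2 .
$$
We divide by $2a_j$ and integrate with respect to $\omega$. The last term contributes a positive amount, since $\xi\geq0$ on $K$ and $\omega$ is not carried by $L_j$. Using $u-1\geq\log u$ we obtain
$$
X\cdot\nabla g_j>\frac1{4y^2}\int\left(\frac{a_k}{a_j}-1\right)d\omega
\geq\frac1{4y^2}\int\log\frac{a_k}{a_j}\,d\omega=\frac{g_k-g_j}{2y^2}.\qedhere
$$
\end{proof}

We call $B_{jk}=\{z\in W_{jk}\mid g_j(z)=g_k(z)\}$ the \emph{bisector} of $L_j$ and $L_k$. Applying \eqref{eq:key} to $(j,k)$ and to $(k,j)$, and noting that $X_{kj}=-X_{jk}$, we get the following.

\begin{cor}\label{cor:transversal}
On $B_{jk}$ we have
\begin{equation}\label{eq:transversal}
X_{jk}\cdot\nabla g_j>0>X_{jk}\cdot\nabla g_k .
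\end{equation}
In particular, $\nabla g_j$ and $\nabla g_k$ do not have the same direction at any point of $B_{jk}$.
\end{cor}

\subsection{Bisectors}

The integral curves of $X_{jk}$ run from the line $\{\ell_j=0\}$ to the line $\{\ell_k=0\}$. They are circular arcs centered at the apex if $W_{jk}$ is a wedge, and perpendicular segments if it is a strip. We call them \emph{cross-cuts}. The common value of $g_j$ and $g_k$ on $B_{jk}$ is called the \emph{height}.

\begin{lem}\label{lem:bisector}
Let $j\neq k$.
\begin{itemize}
\item[i)] The bisector $B_{jk}$ is a connected nonsingular analytic curve, and it meets each cross-cut exactly once. We have $g_j<g_k$ before the point of intersection and $g_j>g_k$ after it.
\item[ii)] The critical points of the height along $B_{jk}$ are the zeros of $\det(\nabla g_j,\nabla g_k)$, and there is at most one of them.
\item[iii)] The height takes each value at most twice, and at most once at a point where $\det(\nabla g_j,\nabla g_k)>0$.
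\end{itemize}
\end{lem}

\begin{proof}
At the initial point $z$ of a cross-cut we have $\ell_j(z)=0<\ell_k(z)$. Then $a_j\leq a_k$ for $\zeta\in K$, with strict inequality for $\zeta\notin L_k$, and so $g_j(z)<g_k(z)$. At the final point the inequality is reversed. By \eqref{eq:transversal}, $g_j-g_k$ has positive derivative along the cross-cut at each of its zeros. Hence there is exactly one zero, and it depends analytically on the cross-cut by the implicit function theorem. This proves i).

Orient $B_{jk}$ by the vector $\nabla g_j-\nabla g_k$ rotated through $\pi/2$. The derivative of the height with respect to arclength is then
$$
\det(\nabla g_j,\nabla g_k)\,/\,|\nabla g_j-\nabla g_k| .
$$
Suppose that it vanishes at a point of height $t$. By Corollary \ref{cor:transversal} the two gradients have opposite directions there. The sets $\{g_j<t\}$ and $\{g_k<t\}$ are convex by (P4), so they lie on opposite sides of their common tangent line. Thus no point of $B_{jk}$ has height less than $t$.

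Every critical point is therefore a global minimum. Between two critical points the height would have to be constant, which is impossible because it is analytic and unbounded on $B_{jk}$. So the height is either strictly monotone, or first strictly decreasing and then strictly increasing. This gives ii) and iii).
\end{proof}

\section{Depth functions}\label{sec:depth}

\subsection{Local structure}

We will see that the potentials of admissible sets are, up to the constant $\kappa$, functions of the following kind.

\begin{definition}
A continuous function $\rho:K\to\R$ with maximum $s>0$ is a \emph{depth function} if
\begin{itemize}
\item[(D1)] $\rho=0$ on $\partial K$ and $\rho$ is superharmonic in $K^\circ$;
\item[(D2)] $\rho(z)\in\{g_1(z),\dots,g_N(z),s\}$ for every $z\in K$;
\item[(D3)] each \emph{cell} $C_j=\{z\in K^\circ\mid\rho=g_j\text{ near }z\}$ is connected.
\end{itemize}
\end{definition}

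Suppose that $\rho$ satisfies (D1) and (D2). A point of $K^\circ$ is \emph{ordinary} if, in a neighborhood of it, $\rho$ is the minimum of at most two of the functions $g_1,\dots,g_N,s$. The other points of $K^\circ$ are \emph{nodes}.

Let $x\in K^\circ$. The curves $B_{jk}$ and $\{g_j=s\}$ are nonsingular and analytic, so two of them that pass through $x$ either coincide near $x$ or have $x$ as an isolated common point. A sufficiently small disc centered at $x$ therefore meets these curves in finitely many arcs, possibly none, that run from $x$ to its boundary and are otherwise disjoint. We call it a \emph{small disc} at $x$. In each of the sectors into which the arcs cut the disc, the functions $g_1,\dots,g_N,s$ are pairwise different at every point. By continuity, $\rho$ equals one of them throughout the sector.

\begin{lem}\label{lem:local}
Suppose that $\rho$ satisfies (D1) and (D2).
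\begin{itemize}
\item[i)] Near $L_j^\circ$ we have $\rho=g_j$. Near a common vertex of $L_j$ and $L_k$ we have $\rho=\min(g_j,g_k)$.
\item[ii)] There are finitely many nodes.
\item[iii)] The union of the cells is a dense subset of $\{\rho<s\}$.
\item[iv)] If $C$ is a component of $C_j$, then every minimum point of $\rho$ on $\overline C$ is a node or lies on $\partial K$.
\end{itemize}
\end{lem}

\begin{proof}
i) Near a point of $\partial K$, only functions that vanish at this point can occur in (D2). This gives the first claim. By Lemma \ref{lem:bisector} i), $B_{jk}$ cuts a small circular sector of $K$ at the vertex into two connected parts, one along each side. In each part $\rho$ is a single function, and the first claim identifies it.

ii) Consider an arc in a small disc, and let $\rho$ equal $f_1$ and $f_2$ on its two sides. If these are different functions, then $f_1-f_2$ vanishes on the arc with nonzero gradient, by \eqref{eq:acute} or \eqref{eq:transversal}. So $\rho$ is $\min(f_1,f_2)$ or $\max(f_1,f_2)$ near the arc, and the maximum is not superharmonic. Thus only the center of a small disc can be a node. By i) there are no nodes near $\partial K$.

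iii) The cells lie in $\{\rho<s\}$ because $g_j$ has no local maximum. They contain every point of $K^\circ\cap\{\rho<s\}$ that is on no bisector.

iv) Suppose that a minimum point $y$ is ordinary. We have $\rho(y)<s$, and $y\notin C_j$ by \eqref{eq:acute}. Hence $y\in B_{jk}$ and $\rho=\min(g_j,g_k)$ near $y$, for some $k\ne j$. Near $y$, the side $\{g_j<g_k\}$ of the bisector belongs to $C$. By \eqref{eq:transversal} the vector $-X_{jk}(y)$ points into this side, and $g_j$ decreases in its direction. This is a contradiction.
\end{proof}

\subsection{Admissible sets and depth functions}

\begin{prop}\label{prop:correspondence}
Let $F\in\mathcal F$, and let $\nu$ be as in Definition \ref{def:admissible}. Then $\nu$ is the unique measure of minimal energy in $\mathcal M(F)$. Either $F=K$ and $\nu=\omega$, or the restriction of $U^\nu-\kappa$ to $K$ is a depth function. In the second case the interior of $F$ equals the interior of the set where this function is maximal.

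Conversely, every depth function $\rho$ arises in this way from the admissible set
$$
F(\rho)=K\setminus\bigcup_j\,(C_j\cup L_j^\circ).
$$
\end{prop}

\begin{proof}
Put $\rho=U^\nu-\kappa$ and $s=\sup\rho$. Then $\rho=-g$ outside $K$, so $\rho=0$ on $\partial K$ by (P2). If the interior $F^\circ$ is not empty, then $s<\infty$, since $U^\nu$ is finite almost everywhere.

Let $G$ be a component of $K^\circ\setminus F$. Since $\C\setminus F$ is open and connected, $G$ contains a half-disc centered at a point of $L_j^\circ\setminus F$, for some $j$. As $\rho$ is harmonic off $F$, reflection gives $\rho=g_j$ in $G$. Let $E_j$ be the union of $L_j$ and of all components $G$ that are attached to $L_j^\circ$ in this way. Then $E_j$ is connected and $\rho=g_j$ on $E_j$. By (P2),
\begin{equation}\label{eq:closure}
\rho=g_j\quad\text{on }\overline{E_j}.
\end{equation}
The sets $\overline{E_j}$ cover $K\setminus F^\circ$.

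We claim that $\rho=s$ on the closure of $F^\circ$. By (P2) this holds on the closure of each component of $F^\circ$. Let $z_m\in F^\circ$ tend to $z\notin F^\circ$. The segment $[z_m,z]$ contains a boundary point $y_m$ of the component of $z_m$. Along a subsequence, all $y_m$ lie in the same $\overline{E_j}$. Then \eqref{eq:closure} gives $\rho(z)=g_j(z)=\lim\rho(y_m)=s$.

So $K$ is covered by finitely many closed sets, on each of which $\rho$ is one of the functions $g_1,\dots,g_N,s$. Hence $\rho$ is continuous and satisfies (D1) and (D2). If $s=0$ there is no component $G$, so that $F=K$, $\rho=0$ on $K$ and $\nu=\omega$.

Let $s>0$. The components $G$ are dense in $K^\circ\setminus F^\circ$, and no two of the functions $g_1,\dots,g_N,s$ agree on an open set. Therefore $F^\circ$ is the interior of $\{\rho=s\}$. For the same reasons, every component of $C_j$ contains a component $G$ attached to $L_j^\circ$. By Lemma \ref{lem:local} i), $C_j$ contains a connected one-sided neighborhood of $L_j^\circ$, and (D3) follows.

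Now let $\nu'\in\mathcal M(F)$ have finite energy. Then $U^{\nu'}=U^\nu$ in the domain $\C\setminus F$, and on $\partial F$ by (P2). The measure $\nu$ is carried by $\partial F$, because its potential is constant in $F^\circ$. Thus
$$
I(\nu')-I(\nu)=I(\nu'-\nu)+2\int(U^{\nu'}-U^\nu)\,d\nu=I(\nu'-\nu),
$$
and $\nu$ is the unique minimizer by (P1).

Conversely, let $\rho$ be a depth function. By Lemma \ref{lem:local} i) and (D3), the set $F(\rho)$ is compact and has connected complement. Extend $\rho$ by $-g$ outside $K$. The extension is harmonic off $F(\rho)$, and it is superharmonic in $\C$ by (P3). Put $\nu=-\frac1{2\pi}\Delta\rho$. Since $\rho(z)=-\log|z|-\kappa+o(1)$ at infinity, $\nu$ has mass one and $U^\nu=\kappa+\rho$ by Liouville's theorem. So $\nu\in\mathcal M(F(\rho))$. Finally, $\rho=s$ in the interior of $F(\rho)$ by Lemma \ref{lem:local} iii).
\end{proof}

\subsection{Level curves}

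Let $\rho$ be a depth function with maximum $s$. We call $t\in(0,s)$ \emph{regular} if it is neither the value of $\rho$ at a node nor a critical value of the height on a bisector. Only finitely many $t\in(0,s)$ are not regular.

Let $t$ be regular and $\rho(z)=t$. Then either $z$ lies in a cell, or $z\in B_{jk}$ and $\rho=\min(g_j,g_k)$ near $z$, with $\nabla g_j(z)$ and $\nabla g_k(z)$ linearly independent. In the second case we call $z$ a \emph{corner}. It follows that $\{\rho=t\}$ is a finite union of disjoint piecewise analytic Jordan curves. By the minimum principle, each component $\Omega$ of $\{\rho>t\}$ is the interior of one of them.

The corners divide $\partial\Omega$ into arcs. Each arc lies in a cell $C_j$, and we call $j$ its \emph{label}. Since $C_j$ is connected and reaches $\partial K$, the set of labels on $\partial\Omega$ is
\begin{equation}\label{eq:labels}
A(\Omega)=\{j\mid C_j\cap\Omega\neq\emptyset\}.
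\end{equation}

\begin{prop}\label{prop:level}
Let $t$ be regular and let $\Omega$ be a component of $\{\rho>t\}$. Each label in $A(\Omega)$ occurs on exactly one arc of $\partial\Omega$, and the labels follow the cyclic order of the sides of $K$. Moreover, $\Omega$ is determined by $t$ and $A(\Omega)$, independently of $\rho$.
\end{prop}

\begin{proof}
We traverse $\partial\Omega$ counterclockwise. On an arc with label $j$ the inner normal has the direction of $\nabla g_j$. By \eqref{eq:acute}, the angle from $n_j$ to $\nabla g_j$ has a continuous determination $\delta_j\in(-\pi/2,\pi/2)$.

Consider a corner where the label changes from $j$ to $k$. Locally $\Omega=\{g_j>t,\ g_k>t\}$, so the normal turns through an angle $\tau\in(0,\pi)$. In particular,
\begin{equation}\label{eq:corner}
\det(\nabla g_j,\nabla g_k)>0 .
\end{equation}
To this corner we assign the number
$$
\alpha=\tau+\delta_j-\delta_k>-\pi .
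$$
Then $\alpha\equiv\arg n_k-\arg n_j\pmod{2\pi}$, and so $\alpha\neq0$. The rotation of the normal along an arc with label $j$ is the increment of $\delta_j$, and its total rotation along $\partial\Omega$ is $2\pi$. Therefore
\begin{equation}\label{eq:total}
\sum_{\text{corners}}\alpha=2\pi .
\end{equation}

We claim that $\alpha>0$ at every corner. If not, write $\alpha=-2\beta$ with $0<\beta<\pi/2$, and rotate the plane so that $n_j=e^{i\beta}$ and $n_k=e^{-i\beta}$. The two gradients have arguments $\theta_j=\beta+\delta_j$ and $\theta_k=-\beta+\delta_k=\theta_j+\tau$, so that
$$
-\frac\pi2<\theta_j<\theta_k<\frac\pi2 .
$$
The vector $X=X_{jk}$ has positive imaginary part. Hence
$$
\frac{X\cdot e^{i\theta}}{\cos\theta}=\re X+\im X\,\tan\theta
$$
is increasing on $(-\pi/2,\pi/2)$. But by \eqref{eq:transversal} it is positive at $\theta_j$ and negative at $\theta_k$. This proves the claim.

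By the claim and \eqref{eq:total}, the normals $n_j$ of the successive labels move strictly counterclockwise and make exactly one turn. This proves the first statement, and shows that there are at least two corners.

The set $A(\Omega)$ thus determines which labels $j,k$ are consecutive. The corner between them is a point of $B_{jk}$ of height $t$ that satisfies \eqref{eq:corner}, and by Lemma \ref{lem:bisector} iii) there is only one such point. Finally, the arc with label $j$ is the arc of the Jordan curve $\{g_j=t\}$ that leads from one corner to the next with $\nabla g_j$ on its left.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The collection of depth functions}

We first show that depth functions exist, and then that any two of them are comparable.

\begin{lem}\label{lem:start}
For small $\epsilon>0$, the function $\rho=\min(g_1,\dots,g_N,\epsilon)$ is a depth function.
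\end{lem}

\begin{proof}
The maximum of $\rho$ is $\epsilon$, and (D1) and (D2) are clear. Near $\partial K$ at most two functions contribute to $\min_j g_j$. So for small $\epsilon$ there are no nodes in $\{\rho<\epsilon\}$. By Lemma \ref{lem:local} iv), every component of $C_j$ has a boundary point on $\partial K$. By Lemmas \ref{lem:local} i) and \ref{lem:bisector} i), it is then the component that borders $L_j^\circ$.
\end{proof}

\begin{prop}\label{prop:comparison}
If $\rho$ and $\rho'$ are depth functions with maxima $s\leq s'$, then $\rho=\min(\rho',s)$.
\end{prop}

\begin{proof}
A local maximum point of $\rho$ with value less than $s$ is a node or a critical point of the height on a bisector, so there are finitely many of them. The compact set $\{\rho=s\}$ has finitely many components, since it meets a small disc at any of its points in a connected set. Hence there is a finite set $P$ that meets every component of $\{\rho>t\}$, for every $t\in[0,s)$. We enlarge $P$ so that it has the same property for $\rho'$.

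Let $t_0$ be the largest $t\in[0,s]$ with $\min(\rho,t)=\min(\rho',t)$, and suppose that $t_0<s$. Then $\{\rho\geq t_0\}=\{\rho'\geq t_0\}$. Neither function equals $t_0$ on an open set. Taking interiors and using the minimum principle, we get $\{\rho>t_0\}=\{\rho'>t_0\}$. Let $\Omega$ be one of the finitely many components of this set, and put
$$
A=\{j\mid C_j\cap\Omega\neq\emptyset\},\qquad A'=\{j\mid C_j'\cap\Omega\neq\emptyset\},
$$
where the $C_j'$ are the cells of $\rho'$.

We claim that $A=A'$. If $t_0=0$, both sets contain all labels. Let $t_0>0$ and $j\in A$. By (D3) the cell $C_j$ meets $\partial\Omega$, and so $\partial\Omega$ contains an arc of $\{g_j=t_0\}$. By Lemma \ref{lem:bisector} iii) this arc contains a point $y$ with $g_k(y)\neq t_0$ for all $k\neq j$. Since $\rho'(y)=t_0<s'$, we have $y\in C_j'$, and so $j\in A'$. The reverse inclusion is proved in the same way.

Choose a connected compact subset of $\Omega$ that contains $P\cap\Omega$ and meets $C_j$ and $C_j'$ for every $j\in A$. If $t>t_0$ is close to $t_0$, then both $\Omega\cap\{\rho>t\}$ and $\Omega\cap\{\rho'>t\}$ contain this compact set. By the choice of $P$ they are connected, and both have $A$ as their set of labels \eqref{eq:labels}. Every $t>t_0$ close enough to $t_0$ is regular for both functions, so the two domains coincide by Proposition \ref{prop:level}.

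It follows that $\{\rho>t\}=\{\rho'>t\}$ for all $t$ in some interval $[t_0,t_0+\epsilon)$. This contradicts the choice of $t_0$.
\end{proof}

\subsection{A maximizer set $F_0$}

\begin{cor}\label{cor:maximizer}
There is a depth function $\rho_0$, with maximum $s_0$, such that every depth function has the form $\min(\rho_0,s)$ with $0<s\leq s_0$. The set $F_0=F(\rho_0)$ solves \eqref{eq:maxmin}. An admissible set solves \eqref{eq:maxmin} if and only if its depth function is $\rho_0$.
\end{cor}

\begin{proof}
By (D2) and continuity, no depth function exceeds $\max_j\max_Kg_j$. Let $s_0$ be the supremum of the maxima of all depth functions, and choose depth functions $\rho_1,\rho_2,\dots$ whose maxima $s_m$ are nondecreasing and tend to $s_0$. By Proposition \ref{prop:comparison} they converge uniformly to a function $\rho_0$ with $\rho_m=\min(\rho_0,s_m)$.

The limit satisfies (D1) and (D2). By Lemma \ref{lem:local} iii), its $j$th cell is the increasing union of the $j$th cells of the $\rho_m$, so it is connected. Thus $\rho_0$ is a depth function, and the first statement follows from Proposition \ref{prop:comparison}.

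Let $\mu$ be the minimizing measure of $F_0$, and let $\nu$ be that of any $F\in\mathcal F$. By Proposition \ref{prop:correspondence} and the first statement, $U^\mu\geq U^\nu$ in $\C$. This is also true when $F=K$. Hence
$$
\mathcal E(F_0)-\mathcal E(F)=\int(U^\mu-U^\nu)\,d(\mu+\nu)\geq\int(U^\mu-U^\nu)\,d(\mu-\nu)=I(\mu-\nu).
$$
The remaining statements follow from (P1).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to see that the maximizer has no interior. This rests on the following deformation lemma, which we prove in Section \ref{sec:deformation}.

\begin{lem}\label{lem:deformation}
Let $\rho$ be a depth function with maximum $s$. If $\{\rho=s\}$ has interior points, then there is a depth function with maximum $s'>s$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\rho_0$, $F_0$ and $\mu$ be as above. By Lemma \ref{lem:deformation} the set $\{\rho_0=s_0\}$ has empty interior. By Proposition \ref{prop:correspondence} and Corollary \ref{cor:maximizer}, every solution of \eqref{eq:maxmin} has empty interior and has $\mu$ as its minimizing measure.

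We next describe $F_0$. In each sector of a small disc at $x\in F_0\cap K^\circ$, the function $\rho_0$ is one of the $g_j$. Within the disc, $F_0$ consists of the arcs across which $j$ changes. There are at least two such arcs, since $x$ lies in no cell. If there are exactly two, they are the two halves of one bisector, and $F_0$ is an analytic arc near $x$. By Lemma \ref{lem:local} i), exactly one arc of $F_0$ ends at each vertex of $K$.

Thus $F_0$ is a finite graph whose leaves are the $N$ vertices of $K$. It has no cycles, since its complement is connected. If it has $c$ components, then it cuts $K^\circ$ into $N-c+1$ domains. These domains are the $N$ cells, so $c=1$. A tree with $N$ leaves and no vertices of degree two has at most $2N-3$ edges.

Near an open edge between $C_j$ and $C_k$ we have $\rho_0=\min(g_j,g_k)$. Since $\mu=-\frac1{2\pi}\Delta\rho_0$, this gives \eqref{eq:density}. The density is positive by \eqref{eq:transversal}, so $\supp\mu=F_0$. Hence $\mu$ is an electrostatic skeleton with all the stated properties.

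Finally, let $\nu$ be any skeleton. Its support is admissible and has empty interior. By Proposition \ref{prop:correspondence} and Corollary \ref{cor:maximizer}, we have $U^\nu-\kappa=\min(\rho_0,s)$ on $K$ for some $s\in(0,s_0]$, and the set $\{\rho_0\geq s\}$ has empty interior. This forces $s=s_0$. Then $U^\nu=U^\mu$ in $\C$, and so $\nu=\mu$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:deformation}}\label{sec:deformation}

\begin{proof}[Proof of Lemma \ref{lem:deformation}]
Let $\Omega$ be the interior of $\{\rho=s\}$. Its closure lies in $K^\circ$. Near an ordinary point of $\partial\Omega$ we have $\rho=\min(g_j,s)$ for some $j$. So $\partial\Omega$ consists of finitely many nodes and finitely many analytic arcs. Each arc lies on a curve $\{g_j=s\}$, with $\Omega$ on the side where $g_j>s$ and $C_j$ on the other side. We again call $j$ its label.

\medskip
\emph{Step 1: the shape of $\Omega$ at a node.}
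Let $x\in\partial\Omega$ be a node and let $D$ be a small disc at $x$. The height is not constant along any arc of a bisector, so $\{\rho=s\}$ agrees with $\overline\Omega$ in $D$. The arcs of $\partial\Omega$ therefore cut $D$ into sectors that lie alternately in $\Omega$ and in $\{\rho<s\}$, and both kinds occur.

A sector in $\{\rho<s\}$ has positive opening. Indeed, suppose that it is a cusp between arcs with labels $j$ and $k$. Then $\nabla g_j(x)$ and $\nabla g_k(x)$ have opposite directions, so the convex sets $\{g_j<s\}$ and $\{g_k<s\}$ are disjoint. On the other hand, the remaining halves of the two level curves leave $x$ in the direction opposite to the cusp. So the cusp lies in both convex sets, which is a contradiction.

Consider the directional derivative
$$
h(v)=\lim_{r\to0+}\frac{\rho(x+rv)-s}r\leq0 .
$$
The limit exists, because on an initial segment of each ray $\rho$ is one of the analytic functions $g_1,\dots,g_N,s$. It is locally uniform in $v$, because $\rho$ is Lipschitz near $x$. Hence $h$ is superharmonic and homogeneous of degree one. In polar coordinates this means $h_{\theta\theta}+h\leq0$, so $h$ is concave.

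By the previous paragraph, $\rho$ equals some $g_j$ in a sector of positive opening. Thus $h\not\equiv0$, and $\{h=0\}=\{h\geq0\}$ is a convex cone different from $\C$. It follows that every sector $\Sigma$ of $\Omega$ at $x$ has opening at most $\pi$.

Let $j$ and $k$ be the labels of the arcs that bound $\Sigma$. If the opening is $\pi$, then $\nabla g_j(x)$ and $\nabla g_k(x)$ have the same direction. By Corollary \ref{cor:transversal} we then have $j=k$, and $\Sigma=D\cap\{g_j>s\}$. If the opening is less than $\pi$, then $j\neq k$, and the remaining halves of the two level curves meet $\overline\Sigma$ only at $x$. In both cases
\begin{equation}\label{eq:sector}
\min(g_j,g_k)>s\quad\text{in }\Sigma .
\end{equation}
In the second case we also have $g_k>g_j$ on the open arc with label $j$, and $g_j>g_k$ on the open arc with label $k$.

\medskip
\emph{Step 2: the deformation.}
Fix disjoint small discs at the nodes on $\partial\Omega$. We define a function $f$ at the points of $\Omega$ close to $\partial\Omega$. In a sector $\Sigma$ as above we put $f=\min(g_j,g_k)$. Outside the discs, near an arc with label $j$, we put $f=g_j$. By the end of Step 1, these definitions match in a sufficiently thin collar $\{z\in\Omega\mid\dist(z,\partial\Omega)<2\delta\}$. In this collar $f$ is superharmonic, $f>s$ by \eqref{eq:sector}, and $f$ tends to $s$ at $\partial\Omega$.

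We take $\delta$ so small that the collar is not all of $\Omega$. Choose $s'>s$ smaller than the minimum of $f$ on $\{z\in\Omega\mid\dist(z,\partial\Omega)=\delta\}$, and put
$$
\rho'(z)=\begin{cases}
\rho(z), & z\in K\setminus\Omega,\\
\min(f(z),s'), & z\in\Omega,\ \dist(z,\partial\Omega)\leq\delta,\\
s', & z\in\Omega,\ \dist(z,\partial\Omega)>\delta .
\end{cases}
$$
This function is continuous and has maximum $s'$. It is superharmonic in $K^\circ\setminus\partial\Omega$, and it equals $g_j$ near each point of an open arc with label $j$. By (P3) it satisfies (D1). A point of $\{\rho=s\}\setminus\Omega$ is a limit of points where $\rho<s$, so $\rho$ equals some $g_j$ at it. Hence $\rho'$ satisfies (D2) as well.

\medskip
\emph{Step 3: the cells remain connected.}
The cell $C_j'$ of $\rho'$ contains the connected set $C_j$, and $C_j'\cap\{\rho'<s\}=C_j$. Suppose that $C_j'$ has a component $C$ disjoint from $C_j$. Then $\rho'\geq s$ in $C$. Since $g_j$ has no local minimum, in fact $\rho'>s$ in $C$, and so $C\subset\Omega$.

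By Lemma \ref{lem:local} iv), a minimum point $x$ of $\rho'$ on $\overline C$ is a node of $\rho'$, and $s\leq\rho'(x)<s'$. By construction, the points where $s<\rho'<s'$ are ordinary for $\rho'$, and so are the points on the open arcs of $\partial\Omega$. Hence $x$ is one of the nodes considered in Step 1. It follows that $C$ meets, arbitrarily close to $x$, a sector $\Sigma$ whose bounding arcs have labels $j$ and $k$ for some $k$. We shrink the disc so that $\rho'=\min(g_j,g_k)$ in $\Sigma$.

If $k=j$, then $\Sigma\subset C$. If $k\neq j$, then $g_j-g_k$ has opposite signs on the two bounding arcs, so exactly one half of $B_{jk}$ enters $\Sigma$. Then $C_j'\cap\Sigma$ is the single sector between this half and the arc with label $j$, and it is contained in $C$. In both cases $C$ borders an open arc of $\partial\Omega$ with label $j$. Near this arc $\rho'=g_j$, so $C$ extends across it and meets $C_j$.

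This contradiction proves (D3). Thus $\rho'$ is a depth function with maximum $s'>s$.
\end{proof}

\end{document}
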